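\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dv}{\mathrm{div}}

\numberwithin{equation}{section}

\begin{document}

\title{A Penrose inequality for the X-ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The X-positive mass theorem of Mantegazza--Oronzio and McCormick states that the X-ADM mass is non-negative when $R+2\dv(X)\geq\beta|X|^2$ for some $\beta\geq\frac{n-2}{n-1}$. We strengthen it to a Penrose inequality for every $\beta>\frac{n-2}{n-1}$ and in every dimension $n\geq3$, with no further hypothesis on $X$ or on the scalar curvature. We determine the optimal constant on an explicit interval of $\beta$ beginning at $\frac{n-2}{n-1}$, and determine it up to a factor of $4$ for all other $\beta$.

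The main tool is a sharp isoperimetric comparison with the Schwarzschild manifold in all dimensions. We derive it directly from the positive mass theorem, and it contains the Riemannian Penrose inequality.
\end{abstract}

\maketitle

\section{Introduction}
The Riemannian Penrose inequality sharpens the positive mass theorem in the presence of a horizon. If an asymptotically flat $n$-manifold has non-negative scalar curvature and an outer-minimising minimal boundary of area $A$, then its ADM mass, written without a normalising constant, is at least
\[
\cP(A)=(n-1)\,\omega\left(\frac A\omega\right)^{\frac{n-2}{n-1}},\qquad \omega=|S^{n-1}|.
\]
This is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Bray} for $n=3$, and to Bray and Lee \cite{BrayLee} for $n\leq7$. Bi and Zhu \cite{BiZhu} proved it in all dimensions, following the positive mass theorem of Brendle and Wang \cite{BW}.

Given a vector field $X$, Mantegazza and Oronzio \cite{MO} defined the X-ADM mass
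\begin{equation}\label{eq-mX}
\m_X(g)=\lim_{r\to\infty}\int_{S_r}\left(\partial_ig_{ij}-\partial_jg_{ii}+2X_j\right)\nu^j\,dS,
\end{equation}
which generalises the weighted mass of Baldauf and Ozuch \cite{BO}. They proved its positivity in dimension $3$ under a topological assumption. McCormick \cite{McC} removed both restrictions (see also \cite{Oronzio}). He showed that $\m_X(g)\geq0$ whenever
\begin{equation}\label{eq-hyp}
R(g)+2\dv(X)\geq\beta|X|^2\ \text{ on }M,\qquad H\leq X\cdot\nu\ \text{ on }\partial M,
\end{equation}
with $\beta\geq\frac{n-2}{n-1}$. He also pointed out that his conformal reduction does not give a Penrose inequality, because the conformal factor is not controlled at the boundary.

In this article we prove such an inequality from \eqref{eq-hyp} alone. Let $A$ be the least area needed to enclose $\partial M$, and set
\begin{equation}\label{eq-C}
\sigma=\sqrt{1-\frac{n-2}{(n-1)\beta}},\qquad
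C_\beta=\frac{2\sigma^2}{\sqrt{1-\sigma^2}}\left(\frac{1-\sigma}{1+\sigma}\right)^{\frac1{2\sigma}}.
\end{equation}

\begin{introthm}[Theorems \ref{thm-main} and \ref{thm-sharp}]\label{thm-A}
Let $(M,g)$ be an asymptotically flat $n$-manifold, $n\geq3$, with non-empty compact boundary. Let $X$ be a vector field with suitable decay such that $R(g)+2\dv(X)\in L^1$ and \eqref{eq-hyp} holds for some $\beta>\frac{n-2}{n-1}$. Then
\[
\m_X(g)>\tfrac14\sigma^2\,\cP(A).
\]
If $\beta\leq\frac{25(n-1)(n-2)}{(5n-6)^2}$, then
\begin{equation}\label{eq-sharp}
\m_X(g)>C_\beta\,\cP(A).
\end{equation}
There is no value of $\beta$ for which $C_\beta$ in \eqref{eq-sharp} can be replaced by a larger constant.
\end{introthm}

\begin{rem}
The function $(1+\sigma)\ln(1+\sigma)-(1-\sigma)\ln(1-\sigma)$ is strictly concave on $[0,1]$, which gives $\frac2e\sigma^2<C_\beta<\sigma^2$. The first inequality is therefore optimal up to a factor of $4$ for every $\beta$. Since $C_\beta\to0$ as $\beta\downarrow\frac{n-2}{n-1}$, no Penrose inequality holds at the endpoint, and Theorem \ref{thm-A} covers every $\beta$ for which there is one. We expect \eqref{eq-sharp} to hold for all $\beta>\frac{n-2}{n-1}$, but we have proved it only on the stated interval; see Remark \ref{rem-loss}.
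\end{rem}

\begin{rem}
Earlier inequalities of this kind concern special vector fields. For gradient fields, McCormick \cite{McCweighted} bounds the weighted mass by a \emph{weighted} area. For divergence-free fields and $H\leq0$, the charged Penrose inequality amounts to $\m_X(g)\geq\sigma^2\cP(A)$. It was proved by Khuri, Weinstein and Yamada \cite{KWY} for $n=3$, and recently by OpenAI \cite{OAI1,OAI2} in all dimensions and without time symmetry. The extensions to charged matter in \cite{KWY2,McCcharge} still assume that $R(g)$ dominates $|X|^2$. Under \eqref{eq-hyp} the scalar curvature may be negative, and Theorem \ref{thm-A} shows that the constant $\sigma^2$ then fails.
\end{rem}

Our proof starts from the scalar-flat conformal metric of \cite{McC}. Where the conformal factor is small, its level sets must have small volume or large energy. To make this quantitative we need an isoperimetric inequality. Write $V_\mu(a)$ for the volume between the horizon and the centred sphere of area $a$ in the Schwarzschild manifold of mass $(n-1)\omega\mu$. Set $V_\mu(a)=0$ if $a$ is at most the horizon area $a(\mu)$.

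\begin{introthm}[Theorem \ref{thm-iso}]\label{thm-B}
Let $(M,g)$ have non-negative scalar curvature and $H\leq0$ on $\partial M$. Suppose that outside a compact set it is Schwarzschild, with positive mass less than $(n-1)\omega\mu$. Then some region enclosing $\partial M$ has perimeter at most $a(\mu)$, and every region $\Omega$ enclosing $\partial M$ satisfies
\[
|\Omega|\leq V_\mu(|\partial\Omega|)+\sup\{|\Omega'|:\ \Omega'\text{ encloses }\partial M,\ |\partial\Omega'|\leq a(\mu)\}.
\]
\end{introthm}

\begin{rem}
The first assertion is the Riemannian Penrose inequality for these metrics. We do not assume it, and no geometric flow is used.

Comparing isoperimetric profiles with Schwarzschild is an idea from Bray's thesis \cite{BrayThesis}. A closely related estimate in dimension $3$ is due to Jauregui and Lee \cite{JL}. Both rely on the Hawking mass. We use instead the mass--capacity inequality of Bray \cite{Bray}, which Hirsch and Miao \cite{HM} extended to non-minimal boundaries. We combine it with a level set argument for Robin problems in the style of Bossel and Daners \cite{Daners}. For $n\geq8$ we remove singular sets by a conformal blow-up, following the idea used in \cite{BW} and the works cited there.
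\end{rem}

\section{Setup and definitions}
Throughout, $M$ is a smooth connected manifold of dimension $n\geq3$ with compact boundary, and the complement of a compact set in $M$ is diffeomorphic to the exterior of a ball in $\R^n$. We write
\[
\theta=\frac{n-2}{n-1},\qquad c_n=\frac4\theta,\qquad \lambda=\sqrt{\theta/\beta},
\]
so that $\sigma^2+\lambda^2=1$. Normals $\nu$ point towards infinity and $H=\dv(\nu)$. We use the weighted Sobolev spaces of \cite{McC}, with $p>n$ and $-(n-2)<\delta<-\frac{n-2}2$.

\begin{defn}
A smooth metric $g$ is \emph{asymptotically flat} if $g-g_{\R^n}\in W^{2,p}_\delta$ on the end. A smooth vector field $X$ is \emph{admissible} if $X\in W^{2,p}_{\delta-1}$ and $R(g)+2\dv(X)\in L^1$.
\end{defn}

For admissible $X$ the limit \eqref{eq-mX} exists \cite{McC}. The ADM mass $\m(g)$ is the case $X=0$. For a function $f$ on the end, put $\Gamma(f)=-\lim_{r\to\infty}\int_{S_r}\nabla_\nu f\,dS$. If $f\to1$ with the decay above, then $\m(f^{4/(n-2)}g)=\m(g)+c_n\Gamma(f)$ whenever these limits exist.

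Attach a collar to $\partial M$, and let $\mathcal C$ be the class of sets of finite volume and finite perimeter that contain the collar. For $\Omega\in\mathcal C$ we write $|\Omega|$ for its volume in $M$, and $|\partial\Omega|$ for its perimeter, including any part on $\partial M$. We define
\[
A=\inf_{\Omega\in\mathcal C}|\partial\Omega|.
\]
This is the infimum of the areas of the smooth hypersurfaces enclosing $\partial M$. It equals $|\partial M|$ when the boundary is outer-minimising.

The Schwarzschild metric $g_\mu=(1+\frac\mu4r^{2-n})^{4/(n-2)}g_{\R^n}$ has mass $(n-1)\omega\mu$. We label the centred spheres outside its horizon by $\rho\geq\mu$, where the sphere has area $a(\rho)=\omega\rho^{1/\theta}$. The volume $V=V_\mu(a(\rho))$ then satisfies
\begin{equation}\label{eq-dV}
\frac{dV}{a(\rho)^2}=\frac{d\rho}{(n-2)\,\omega\,\rho^2\sqrt{1-\mu/\rho}}.
\end{equation}

We twice use the following fact about a Lipschitz function $f$ on a measurable set, with distribution function $V(s)=|\{f>s\}|$. Each level set meets $\{\nabla f\neq0\}$ in a null set. Hence, for a Borel function $b$,
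\begin{equation}\label{eq-rearr}
\int_{\{f>s,\ \nabla f\neq0\}}b(V(f))^2\leq\int_0^{V(s)}b(V)^2\,dV .
\end{equation}

We need the positive mass theorem in the following form.

\begin{thm}[{Brendle--Wang \cite[Theorem 1.5]{BW}}]\label{thm-BW}
Let $(\mathsf M,\mathsf g)$ be complete, of dimension $n\geq4$, with a distinguished end $E_0$. Let $\varrho$ and $q$ be smooth positive functions. Suppose that on $E_0$, for some $\kappa>0$ and with the corresponding decay of all derivatives,
\[
\mathsf g=(1+\alpha_1r^{2-n})g_{\R^n}+O(r^{2-n-\kappa}),\qquad \varrho=1+\alpha_2r^{2-n}+O(r^{2-n-\kappa}),
\]
and $q=O(r^{-n-\kappa})$. Put $\mathcal S=R(\mathsf g)-2\Delta\ln\varrho-\frac{n+1}{n+2}|\nabla\ln\varrho|^2$. Suppose that
\begin{equation}\label{eq-BW}
\int\varrho\left(|\nabla f|^2+\tfrac12\mathcal Sf^2\right)\geq\int\varrho\, qf^2
\end{equation}
for every smooth $f$ that is constant near infinity in $E_0$ and has bounded support outside $E_0$. Then $(n-1)\alpha_1+2\alpha_2>0$.
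\end{thm}

\section{An isoperimetric comparison}

\begin{thm}\label{thm-iso}
Let $(M,g)$ satisfy $R(g)\geq0$ and $H\leq0$ on $\partial M$. Suppose that outside a compact set it is isometric to the end of $g_{\mu'}$, where $\mu'>0$. Let $\mu>\mu'$ and
\[
\mathcal J(\Omega)=|\Omega|-V_\mu(|\partial\Omega|).
\]
Then $\sup_{\mathcal C}\mathcal J$ is finite, and it is approached by sets with $|\partial\Omega|\leq a(\mu)$.
\end{thm}

We argue by contradiction. The next three lemmas assume that the hypotheses of Theorem \ref{thm-iso} hold and that its conclusion fails.

\begin{lem}\label{lem-max}
The functional $\mathcal J$ has a bounded maximiser $\Omega$, with perimeter $a_0>a(\mu)$. It contains a neighbourhood of $\partial M$ and has connected exterior $D$. Its boundary $\Sigma$ is smooth outside a compact set $S$ of Hausdorff dimension at most $n-8$, which is empty if $n\leq7$. On $\Sigma\setminus S$ the mean curvature is the constant $H_0=1/V_\mu'(a_0)$, and $|\Sigma\cap B_r(x)|\leq Cr^{n-1}$ for all small balls.
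\end{lem}

\begin{proof}
In Schwarzschild, a centred sphere has least area among the hypersurfaces that are homologous to the horizon and enclose the same volume with it \cite{BrayThesis,BrayMorgan}. Apply this to the union of $\Omega$ with a fixed large coordinate ball. We get $|\Omega|\leq V_{\mu'}(|\partial\Omega|+C)+C$ for all $\Omega\in\mathcal C$. By \eqref{eq-dV},
\[
V_\mu(\omega r^{n-1})=\omega\left(\frac{r^n}n+\frac{\mu r^2}4\right)+o(r^2),
\]
and adding a constant to the area changes this by $O(r)$. Since $\mu>\mu'$, it follows that $\mathcal J\to-\infty$ as $|\partial\Omega|\to\infty$. So the supremum is finite, and a maximising sequence $\Omega_i$ has bounded perimeter and volume.

Pass to a subsequence such that $\Omega_i\to\Omega$ in $L^1_{loc}$ and $|\Omega_i|\to|\Omega|+v$. Let $P(v)$ be the perimeter of a Euclidean ball of volume $v$. Cutting along large spheres and using the Euclidean isoperimetric inequality gives $\liminf|\partial\Omega_i|\geq|\partial\Omega|+P(v)$. Conversely, we may add to $\Omega$ a distant ball of any volume. Therefore
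\[
\sup\mathcal J=|\Omega|+v-V_\mu\big(|\partial\Omega|+P(v)\big),
\]
and $v$ maximises the right-hand side.

If $|\partial\Omega|+P(v)\leq a(\mu)$, then the theorem holds: use $\Omega$, together with a distant ball of volume slightly less than $v$ if $v>0$. So $|\partial\Omega|+P(v)>a(\mu)$. For $a=\omega r^{n-1}>a(\mu)$ we have $V_\mu'(a)>r/(n-1)$. Thus, if $v$ were positive, decreasing it would increase the right-hand side. Hence $v=0$ and $\Omega$ is a maximiser.

Let $d$ be the distance to $\partial M$. For small $\varepsilon$ we have $\Delta d\leq H_0/2$ on $\{d<\varepsilon\}$. By the divergence theorem, adding this set to $\Omega$ raises the perimeter by at most $H_0/2$ times the added volume. For small $\varepsilon$, maximality then forces $\Omega\supset\{d<\varepsilon\}$.

Since $V_\mu'(a_0)>0$, maximality also gives $|\partial\Omega|\leq|\partial\Omega'|+C|\Omega\triangle\Omega'|$ for all perturbations $\Omega'$ supported in a small ball. The regularity and density estimates for such sets are standard \cite[Part III]{Maggi}. The density estimates and finite volume show that $\Omega$ is bounded, and the first variation gives $H=H_0$. Finally, filling a bounded component of the exterior would increase $\mathcal J$.
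\end{proof}

In $g_\mu$, let $\{r=r_0\}$ be the sphere of area $a_0$ outside the horizon. It has mean curvature $H_0$. Let $I(V)$ be the area of the centred sphere that encloses volume $V$ outside $\{r=r_0\}$. The maximality of $\Omega$ says that
\begin{equation}\label{eq-ext}
|\partial(\Omega\cup U)|\geq I(|U|)\qquad\text{for bounded }U\subset D.
\end{equation}
The functions
\[
\bar u_1=\frac{1+(r_0/r)^{n-2}}{1+\frac\mu4r^{2-n}},\qquad \bar u_2=\frac{1-(r_0/r)^{n-2}}{1+\frac\mu4r^{2-n}}
\]
are $g_\mu$-harmonic. The metric $\bar u_1^{4/(n-2)}g_\mu$ is Schwarzschild with horizon $\{r=r_0\}$, so $\nabla_\nu\bar u_1=-b_0\bar u_1$ there, where $b_0=2H_0/c_n$. The average of $\bar u_1$ and $\bar u_2$ transforms $g_\mu$ into the flat metric, so
\begin{equation}\label{eq-model}
(n-1)\omega\mu+\tfrac{c_n}2\big(\Gamma(\bar u_1)+\Gamma(\bar u_2)\big)=0.
\end{equation}
We compare these functions with their counterparts on $D$. Let $\mathcal H$ be the completion of $C^\infty_c(M)|_D$ in the norm $\|\nabla w\|_{L^2(D)}$, and set
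\[
\cQ(f,\xi)=\int_D\nabla f\cdot\nabla\xi-b_0\int_\Sigma f\xi,\qquad \cQ(f)=\cQ(f,f).
\]

\begin{lem}\label{lem-robin}
The form $\cQ$ is bounded and coercive on $\mathcal H$. There are bounded harmonic functions $u_1\geq1\geq u_2\geq0$ on $D$, smooth up to $\Sigma\setminus S$ and tending to $1$ at infinity, such that
\[
\nabla_\nu u_1=-b_0u_1,\quad u_2=0\quad\text{on }\Sigma\setminus S,\qquad\text{and}\qquad\Gamma(u_i)\leq\Gamma(\bar u_i).
\]
\end{lem}

\begin{proof}
Regard $\bar u_1$ as a function of $V$ and put $\gamma=\Gamma(\bar u_1)>0$, so that $\bar u_1'=-\gamma/I^2$. For $\tau\in\{0,\frac12\}$ define
\[
b(V)=\frac{\gamma}{I(V)\,(\bar u_1(V)-\tau)}.
\]
Then $(bI)'=b^2$ and $bI\to\gamma/(1-\tau)$ as $V\to\infty$. Also $b(0)=b_0$ if $\tau=0$, and $b(0)>b_0$ if $\tau=\frac12$.

We claim that $b\leq b(0)$. The functions $I$ and $I\bar u_1^{2/\theta}$ are areas of spheres outside a Schwarzschild horizon, so both increase. Hence $I\bar u_1^2$ increases. The function $(u-\tau)/u^2$ is decreasing for $u\geq1$, and $\bar u_1\geq1$ decreases in $V$. So $I(\bar u_1-\tau)$ increases, which proves the claim.

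Let $w\in C^\infty_c(M)$, $s_0\in\{0,1\}$ and $f=s_0+|w|$. For $s>s_0$ write
\[
V(s)=|\{f>s\}\cap D|,\qquad \ell(s)=|\{f=s\}\cap D|,\qquad a_s=|\{f>s\}\cap\Sigma|.
\]
By \eqref{eq-ext}, for almost every $s$,
\begin{equation}\label{eq-level}
\ell(s)\geq I(V(s))-a_0+a_s .
\end{equation}
Since $a_s\leq a_0$ and $b\leq b(0)$, this gives
\[
b(V(s))\ell(s)\geq(bI)(V(s))-b(0)(a_0-a_s)=\int_0^{V(s)}b^2\,dV+b(0)a_s .
\]
Let $B=b(V(f))$ where $f>s_0$ and $\nabla f\neq0$, and let $B=0$ elsewhere. By the coarea formula and \eqref{eq-rearr},
\begin{align*}
\int_D2fB|\nabla f|&\geq\int_{s_0}^\infty2s\int_0^{V(s)}b^2\,dV\,ds+b(0)\int_\Sigma(f^2-s_0^2),\\
\int_Df^2B^2&\leq\int_{s_0}^\infty2s\int_0^{V(s)}b^2\,dV\,ds+s_0^2\Big(\frac\gamma{1-\tau}-b(0)a_0\Big).
\end{align*}
As $|\nabla f|^2\geq2fB|\nabla f|-f^2B^2$, we obtain
\begin{equation}\label{eq-trace}
\int_D|\nabla w|^2\geq b(0)\int_\Sigma(s_0+|w|)^2-\frac{s_0^2\,\gamma}{1-\tau}.
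\end{equation}
The choice $s_0=0$, $\tau=\frac12$ shows that $\cQ$ is bounded and coercive. The choice $s_0=1$, $\tau=0$ gives $\cQ(1+w)\geq-\gamma$.

By \eqref{eq-level} we have $a_s\leq\ell(s)$, so the full perimeter of $\{f>s\}\cap D$ is at most $2\ell(s)$. Together with the isoperimetric inequality of $M$, this yields
\begin{equation}\label{eq-sob}
\|w\|_{L^1(\Sigma)}+\|w\|_{L^{n/(n-1)}(D)}\leq C\|\nabla w\|_{L^1(D)},
\end{equation}
and hence $\mathcal H\subset L^{2n/(n-2)}(D)$.

Let $u_1$ minimise $\cQ$ on $1+\mathcal H$. It solves the Robin problem and tends to $1$. Testing with the negative part of $u_1-1$ shows that $u_1\geq1$. Integrating by parts gives $-\Gamma(u_1)=\cQ(u_1)\geq-\gamma$.

To bound $u_1$, test with $w=(u_1-k)_+$ for $k\geq2$. This gives $\cQ(w)=b_0k\int_\Sigma w$. By coercivity, \eqref{eq-sob} and H\"older's inequality, $y(k)=\int_Dw$ satisfies
\[
y\leq Ck\,|\{u_1>k\}|^{1+1/n}=Ck(-y')^{1+1/n}.
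\]
Since $k^{-n/(n+1)}$ is not integrable at infinity, $y$ vanishes for some finite $k$.

Finally, let $1-u_2$ be the capacitary potential of $\overline\Omega$, so that $-\Gamma(u_2)$ is the capacity of $\overline\Omega$. The superlevel sets of a test function for this capacity contain $\Omega$, so \eqref{eq-ext} applies to them. The usual P\'olya--Szeg\H{o} argument then bounds the capacity below by $(\int_0^\infty I^{-2}\,dV)^{-1}=-\Gamma(\bar u_2)$.
\end{proof}

\begin{lem}\label{lem-cap}
We have $\m(g)+\frac{c_n}2\big(\Gamma(u_1)+\Gamma(u_2)\big)\geq0$.
\end{lem}

\begin{proof}
The metric $u_1^{4/(n-2)}g$ on $D$ has non-negative scalar curvature, and $\Sigma\setminus S$ is minimal for it. The function $u_2/u_1$ is harmonic for this metric and vanishes on $\Sigma\setminus S$. When $n=3$ the set $S$ is empty, and the lemma is Bray's mass--capacity inequality \cite[Theorem 9]{Bray} for this metric.

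Let $n\geq4$ and fix a small $\varepsilon>0$. We first construct a superharmonic function that blows up along $S$. Given a small ball $B_r(x)$ with $x\in S$, choose $\chi\geq0$ supported in $B_{3r}(x)$, with $\chi=1$ on $B_{2r}(x)$ and $r|\nabla\chi|+r^2|\nabla^2\chi|\leq C$. Choose also a cut-off function $\eta$ supported in $B_{4r}(x)$, with $\eta=1$ on $B_{3r}(x)$. Define $G_{x,r}\in\mathcal H$ by
\[
\cQ(G_{x,r},\xi)=C_1r^{-2}\int_D\eta\xi+C_1r^{-1}\int_\Sigma\eta\xi\qquad\text{for all }\xi\in\mathcal H.
\]
For a large fixed $C_1$, the right-hand side is at least $\cQ(\chi,\xi)$ when $\xi\geq0$. So $G_{x,r}\geq\chi$ by coercivity. Green's identity shows that $\Gamma(G_{x,r})$ is the right-hand side evaluated at $\xi=u_1$. As $u_1$ is bounded, $\Gamma(G_{x,r})\leq Cr^{n-2}$.

Since $S$ is compact with vanishing $(n-4)$-dimensional measure, for each $k\geq1$ we can cover it by finitely many balls $B_{r_{ki}}(x_{ki})$ centred on $S$, with $r_{ki}\leq2^{-k}$ and $\sum_ir_{ki}^{n-4}\leq\varepsilon4^{-k}$. Define $G_0\in\mathcal H$ by $\cQ(G_0,\xi)=\int_Df_0\xi$, where $f_0$ is smooth, positive, and equal to $r^{-n-1/2}$ near infinity. Put
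\[
G=\varepsilon G_0+\sum_{k,i}k\,r_{ki}^{-2}\,G_{x_{ki},r_{ki}} .
\]
The fluxes of the terms sum to $O(\varepsilon)$. On any compact subset of $\overline D\setminus S$, all but finitely many terms are positive solutions of the homogeneous Robin problem. By the Harnack inequality the series therefore converges smoothly there. We have
\[
\Delta G<0\ \text{ in }D,\qquad \nabla_\nu G+b_0G\leq0\ \text{ on }\Sigma\setminus S,\qquad\Gamma(G)=O(\varepsilon).
\]

Let $\mathsf M$ be the double of $\overline D\setminus S$ along $\Sigma\setminus S$, with the smooth structure given by Fermi coordinates. On the two sheets define
\[
\hat u=\frac{1+\varepsilon}2\,u_1\pm\frac{1-\varepsilon}2\,u_2,\qquad \hat g=\hat u^{4/(n-2)}g,\qquad \Theta=1+\frac G{\hat u}.
\]
Then $\varepsilon\leq\hat u\leq\sup u_1$, and $\hat g$ is locally Lipschitz. Take normals pointing into each sheet. The two mean curvatures of $\Sigma\setminus S$ in $\hat g$ are a common multiple of $\pm\nabla_\nu u_2$, so they sum to zero. Hence $R(\hat g)\geq0$ as a distribution. The two normal derivatives of $\Theta$ sum to a positive multiple of $\nabla_\nu G+b_0G$. Hence $-\Delta_{\hat g}\Theta$ is a positive measure, and it is bounded below by a positive continuous function.

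Set $\mathsf g=\Theta\hat g$ and $\varrho=\Theta^{-(n-2)/2}$. With $\mathcal S$ as in Theorem \ref{thm-BW}, the conformal transformation laws give
\[
\Theta\,\mathcal S=R(\hat g)-\frac{\Delta_{\hat g}\Theta}\Theta+\frac4{n+2}|\nabla\ln\Theta|^2_{\hat g}.
\]
So $\mathcal S\geq4q$ as distributions, for a smooth $q>0$ that is a multiple of $r^{-n-1/2}$ near infinity in the first sheet.

The metric $\mathsf g$ is complete. Indeed, $\mathsf g\geq c(1+G)g$ for some $c>0$, so a divergent path of finite length must approach $S$. For every large $k$ it then crosses one of the annuli $B_{2r_{ki}}(x_{ki})\setminus B_{r_{ki}}(x_{ki})$. There $G\geq kr_{ki}^{-2}$, so the path has length at least $\sqrt{ck}$, a contradiction.

It remains to smooth $(\mathsf g,\varrho)$ near $\Sigma\setminus S$. After one integration by parts, $\int\varrho\,\mathcal Sf^2$ takes the form $\int(Y\cdot\nabla(f^2)+Zf^2)$ with respect to a smooth background metric. Here $Y$ and $Z$ depend continuously on $(\mathsf g,\varrho)$ and its first derivatives. On a compact set, mollification therefore changes $Y$ and $Z$ arbitrarily little in $L^n$. We mollify using a locally finite partition of unity, and apply H\"older's inequality and the Sobolev inequality on each piece. If the scales are small enough, the total change is bounded by an arbitrarily small multiple of $\int\varrho(|\nabla f|^2+qf^2)$, and the metric stays complete. So the smoothed pair satisfies \eqref{eq-BW}.

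The end of the first sheet is exactly Schwarzschild for $g$, so the expansions required in Theorem \ref{thm-BW} hold with $\kappa=\frac12$. As $\varepsilon\to0$, the positive quantity $(n-1)\alpha_1+2\alpha_2$ tends to a positive multiple of $\m(g)+\frac{c_n}2(\Gamma(u_1)+\Gamma(u_2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
If the conclusion failed, then Lemmas \ref{lem-robin} and \ref{lem-cap} and \eqref{eq-model} would give $\m(g)\geq(n-1)\omega\mu$. But $\m(g)=(n-1)\omega\mu'$ and $\mu'<\mu$.
\end{proof}

\section{Proof of the main theorem}
In this section $(M,g)$ is asymptotically flat with non-empty boundary, and $X$ is admissible and satisfies \eqref{eq-hyp} with $\beta>\theta$. Rescaling $g$ while keeping the one-form $X^\flat$ fixed preserves \eqref{eq-hyp} and $\m_X(g)/\cP(A)$. So we may assume that $A=\omega$.

By \cite[Section 5]{McC}, there is a smooth $\varphi>0$ with $\varphi-1\in W^{2,p}_\delta$ such that $\widetilde g=\varphi^{4/(n-2)}g$ is scalar-flat with minimal boundary, and $\m(\widetilde g)>0$. Write
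\[
\m(\widetilde g)=(n-1)\omega\widetilde\mu,\qquad h=-2\ln\varphi .
\]
We first insert a weight into the integration by parts that gives McCormick's mass formula.

\begin{prop}\label{prop-weight}
Let $N$ be a positive $C^1$ function on $\R$ with $N(0)=1$, and put $W=N-2N'-\lambda^2(N-N')^2/N$. Then
\[
\m_X(g)\geq\m(\widetilde g)+\frac1\theta\int_MW(h)\,|\nabla h|^2_{\widetilde g}\,dV_{\widetilde g}.
\]
\end{prop}

\begin{proof}
We have $c_n\Delta\varphi=R(g)\varphi$, and $c_n\nabla_\nu\varphi=-2H\varphi$ on $\partial M$. Multiply the first equation by $N\varphi$, where $N=N(h)$, and integrate over the region $M_r$ inside $S_r$. Using both parts of \eqref{eq-hyp},
\begin{align*}
\int_{S_r}\big(c_nN\varphi\nabla_\nu\varphi&+2N\varphi^2X\cdot\nu\big)\\
&\geq\int_{M_r}\Big(c_n\nabla(N\varphi)\cdot\nabla\varphi+2X\cdot\nabla(N\varphi^2)+\beta N\varphi^2|X|^2\Big)\\
&\geq\int_{M_r}\Big(c_n\nabla(N\varphi)\cdot\nabla\varphi-\frac{|\nabla(N\varphi^2)|^2}{\beta N\varphi^2}\Big).
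\end{align*}
The last integrand equals $\theta^{-1}W(h)\varphi^2|\nabla h|^2$, and $\varphi^2|\nabla h|^2\,dV_g=|\nabla h|^2_{\widetilde g}\,dV_{\widetilde g}$. The functions $N\varphi$ and $N\varphi^2$ are $1+O(r^\delta)$, with $\delta<-\frac{n-2}2$. So the left-hand side tends to $\m_X(g)-\m(\widetilde g)$.
\end{proof}

To apply Theorem \ref{thm-iso} we use a standard approximation, due to Schoen and Yau and to Bray (see \cite{BrayThesis,Lee}).

\begin{lem}\label{lem-approx}
Let $\mu>\widetilde\mu$ and $\varepsilon>0$. There is a metric $g'$ that satisfies the hypotheses of Theorem \ref{thm-iso} for some $\mu'<\mu$, and $\widetilde g\leq g'\leq(1+\varepsilon)\widetilde g$.
\end{lem}

\begin{proof}
Interpolate between $\widetilde g$ and the flat metric on a distant annulus. Then make the result conformally scalar-flat, with a Neumann condition on $\partial M$. As the annulus recedes, these metrics converge to $\widetilde g$ in $W^{2,p}_\delta$, and their masses converge. Near infinity each has the form $U^{4/(n-2)}g_{\R^n}$, with $U=1+\alpha r^{2-n}+O(r^{1-n})$ harmonic.

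For small $\eta>0$ and large $r_1$, the harmonic function $U+\eta(r^{2-n}-r_1^{2-n})$ differs by $O(r^{1-n})$ from the radial function $U_1=1-\eta r_1^{2-n}+(\alpha+\eta)r^{2-n}$. Thus $U_1>U$ near $r=r_1/2$, and $U_1<U$ for $r\geq2r_1$. On $r\geq r_1/2$, replace $U$ by a concave smoothing of $\min(U,U_1)$, which is superharmonic. Finally, multiply the metric by a constant slightly larger than $1$.
\end{proof}

\begin{prop}\label{prop-level}
Suppose that $W\geq0$ and that $\mu=\widetilde\mu<1$. Let $F$ be a bounded, positive, continuous, non-decreasing function on $(0,\infty)$ such that $F(\rho)/\rho^{1/\theta}$ is non-increasing. Then
\begin{equation}\label{eq-T}
\begin{split}
\frac{\m_X(g)}{\cP(A)}\geq\mu&+2\int_\mu^1\sqrt{W(-\ln\rho)}\;F(\rho)\Big(1-\big(\tfrac\mu\rho\big)^{1/\theta}\Big)\frac{d\rho}\rho\\
&-\int_\mu^\infty\frac{F(\rho)^2\,d\rho}{\rho^2\sqrt{1-\mu/\rho}} .
\end{split}
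\end{equation}
\end{prop}

\begin{proof}
For the moment take $\mu\in(\widetilde\mu,1)$, and measure everything with the metric $g'$ of Lemma \ref{lem-approx}. By Theorem \ref{thm-iso} there is $\Omega_*\in\mathcal C$ with $|\partial\Omega_*|\leq a(\mu)$ and $\mathcal J\leq|\Omega_*|+\varepsilon$ on $\mathcal C$. For $0<t<\ln(1/\mu)$ set
\[
\Omega_t=\Omega_*\cup\{h>t\},\qquad V(t)=|\Omega_t\setminus\Omega_*|,\qquad \ell(t)=|\{h=t\}\setminus\Omega_*|.
\]
Define $\rho_t$ by $|\partial\Omega_t|=a(\rho_t)$. For almost every $t$ we have
\[
\ell(t)\geq a(\rho_t)-a(\mu),\qquad V(t)\leq V_\mu(a(\rho_t))+\varepsilon,\qquad \rho_t\geq e^{-t}.
\]
The first two inequalities come from the choice of $\Omega_*$. For the third, the area element of $g$ is at most $e^{h/\theta}$ times that of $g'$, and $h\leq t$ on $\partial\Omega_t$. So $\omega=A\leq e^{t/\theta}|\partial\Omega_t|$.

Let $b(V)=(n-2)F(\rho)/\rho^{1/\theta}$, where $\rho\geq\mu$ is determined by $V_\mu(a(\rho))=(V-\varepsilon)_+$. The monotonicity assumptions on $F$ give
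\begin{align*}
b(V(t))\,\ell(t)&\geq(n-2)\omega\,F(\rho_t)\big(1-(\mu/\rho_t)^{1/\theta}\big)\\
&\geq(n-2)\omega\,F(e^{-t})\big(1-(\mu e^{t})^{1/\theta}\big).
\end{align*}
Now integrate $W|\nabla h|^2\geq2\sqrt W\,b\,|\nabla h|-b^2$, with $b=b(V(h))$, over the set
\[
\{0<h<\ln(1/\mu),\ \nabla h\neq0\}\setminus\Omega_*.
\]
For the first term use the coarea formula and substitute $\rho=e^{-t}$. For the second use \eqref{eq-rearr} and \eqref{eq-dV}. This bounds $\frac1{(n-2)\omega}\int_MW(h)|\nabla h|^2$ below by the two integral terms in \eqref{eq-T}, up to an error $O(\varepsilon)$. Let $\varepsilon\to0$, then let $\mu\downarrow\widetilde\mu$, and apply Proposition \ref{prop-weight}.
\end{proof}

It remains to choose $N$ and $F$. Write $(1-s)^{-1/2}=1+\frac s2+E(s)$, where $E(s)=\sum_{k\geq2}e_ks^k$ has positive coefficients. Direct integration gives
\[
\sum_{k\geq2}\frac{e_k}{k-1}=\int_1^\infty E(1/y)\,dy=\tfrac12+\ln2<\tfrac65 .
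\]
Integrating term by term, for $0\leq j<1$ we get
\begin{equation}\label{eq-E}
\int_\mu^\infty(\rho/\mu)^jE(\mu/\rho)\,d\rho<\frac{6\mu}{5(1-j)}.
\end{equation}

The weight that gives the optimal constant is the following. Put
\[
j=\frac1\lambda-1,\qquad x_0=\frac{\sigma}{1+\lambda}.
\]
Then $x_0^2=\frac{1-\lambda}{1+\lambda}$, $\sigma x_0=1-\lambda$ and $1+x_0^2=2x_0/\sigma$. For $0\leq x\leq x_0$ define
\begin{equation}\label{eq-N}
e^{t}=(1+x)^{1+1/\sigma}(1-x)^{1-1/\sigma},\qquad N(t)=1-x^2 .
\end{equation}
Let $t_0$ be the value of $t$ at $x_0$, and put $\rho_0=e^{-t_0}$. Using $\sigma=2x_0/(1+x_0^2)$ one finds
\begin{equation}\label{eq-Crho}
C_\beta=4(1-\lambda)\rho_0 .
\end{equation}
Extend $N$ by $N=1$ for $t\leq0$ and $N=(1-x_0^2)e^{-j(t-t_0)}$ for $t\geq t_0$. On $[0,t_0]$ we have
\[
\frac{dt}{dx}=\frac{2(1-\sigma x)}{\sigma(1-x^2)},\qquad \frac{N'}N=-\frac{\sigma x}{1-\sigma x},
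\]
so $N$ is $C^1$. Substitution gives $W=\sigma^2$ for $t\leq0$, and
\begin{equation}\label{eq-W}
\sqrt W=\frac{\sigma(1-x^2)}{1-\sigma x}=2\frac{dx}{dt}\ \text{ on }[0,t_0],\qquad W=4x_0^2e^{-j(t-t_0)}\ \text{ for }t\geq t_0 .
\end{equation}
On $[0,t_0]$ we have $\sqrt W\leq2x_0$, since this rearranges to $(x-x_0)^2\geq0$.

\begin{thm}\label{thm-main}
Let $(M,g)$ be asymptotically flat with non-empty boundary, and let $X$ be admissible and satisfy \eqref{eq-hyp} with $\beta>\frac{n-2}{n-1}$. Then $\m_X(g)>\frac14\sigma^2\cP(A)$. If moreover $\beta\leq\frac{25(n-1)(n-2)}{(5n-6)^2}$, then $\m_X(g)>C_\beta\cP(A)$.
\end{thm}

\begin{proof}
Write $\mu=\widetilde\mu>0$. Proposition \ref{prop-weight} with $N\equiv1$ gives $\m_X(g)/\cP(A)\geq\mu$.

For the first inequality we may therefore assume $\mu\leq1/e$. Take $N\equiv1$, so that $W=\sigma^2$, and take $F=\frac\sigma3\min(\rho,1/e)$. Put $L=\ln(1/(e\mu))$. Using $(\mu/\rho)^{1/\theta}\leq\mu/\rho$ and \eqref{eq-E} with $j=0$, we obtain from \eqref{eq-T} that
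\begin{align*}
\frac{\m_X(g)}{\sigma^2\cP(A)}&\geq\mu+\frac23\Big(\frac2e-\frac{5\mu}3-\mu L\Big)-\frac19\Big(\frac2e+\frac\mu2+\frac{\mu L}2\Big)\\
&=\frac{10}{9e}-\mu\Big(\frac16+\frac{13}{18}L\Big).
\end{align*}
The subtracted term is largest at $L=\frac{10}{13}$, where it is less than $\frac{13}{36e}$. So the right-hand side exceeds $\frac3{4e}>\frac14$.

For the second inequality, the bound on $\beta$ says that $j\leq1/(5n-6)$. In particular $\lambda\geq\frac9{10}$, so $C_\beta<\rho_0$ by \eqref{eq-Crho}, and we may assume $\mu\leq\rho_0$. Take $N$ from \eqref{eq-N}, and put
\[
w(\rho)=4x_0^2(\rho/\rho_0)^j,\qquad
F(\rho)=\begin{cases}\rho\sqrt{w(\rho)},&\rho\leq\rho_0,\\ 2x_0\rho_0,&\rho\geq\rho_0.\end{cases}
\]
Since $1+j/2\leq1/\theta$, Proposition \ref{prop-level} applies. By \eqref{eq-W}, the functions $\sqrt{W(-\ln\rho)}\,F/\rho$ on $(0,1]$ and $F^2/\rho^2$ on $(0,\infty)$ are at most $w$, with equality for $\rho\leq\rho_0$.

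We expand \eqref{eq-T}. By \eqref{eq-W} and \eqref{eq-Crho}, the leading terms are
\begin{align*}
2\int_\mu^1\frac{\sqrt WF}\rho\,d\rho-\int_\mu^\infty\frac{F^2}{\rho^2}\,d\rho
&=\int_\mu^{\rho_0}w\,d\rho+8x_0^2\rho_0-4x_0^2\rho_0\\
&=C_\beta-\frac{\mu w(\mu)}{1+j}.
\end{align*}
Since $x_0^2(1+2/j)=1$, the terms linear in $\mu$ almost cancel:
\[
\mu-\frac\mu2\int_\mu^\infty\frac{F^2}{\rho^3}\,d\rho=\mu-\frac\mu2\Big(\frac{4x_0^2-w(\mu)}j+2x_0^2\Big)=\frac{\mu w(\mu)}{2j}.
\]
The two remaining terms, both subtracted, are bounded by
\begin{gather*}
\int_\mu^\infty w\,E(\mu/\rho)\,d\rho<\frac{6\mu w(\mu)}{5(1-j)},\\
2\int_\mu^\infty w\,(\mu/\rho)^{1/\theta}\,d\rho=\frac{2(n-2)\mu w(\mu)}{1-(n-2)j}.
\end{gather*}
Altogether,
\begin{equation}\label{eq-final}
\frac{\m_X(g)}{\cP(A)}>C_\beta+\frac{\mu w(\mu)}{2j}\left(1-\frac{2j}{1+j}-\frac{12j}{5(1-j)}-\frac{4(n-2)j}{1-(n-2)j}\right).
\end{equation}
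The bracket decreases in $j$. At $j=1/(5n-6)$ it equals
\[
\frac3{5(n-1)}-\frac{12}{5(5n-7)},
\]
which is non-negative for $n\geq3$.
\end{proof}

\begin{rem}\label{rem-loss}
The restriction on $\beta$ in \eqref{eq-sharp} comes mainly from the last term in \eqref{eq-final}. That term is the cost of discarding the area of $\partial\Omega_*$ in Proposition \ref{prop-level}. The values of $h$ on $\partial\Omega_*$ are not controlled, and we do not know how to avoid this loss.
\end{rem}

\section{Optimality of the constant}
The constant $C_\beta$ comes from a rotationally symmetric manifold made of a half-cylinder and an exterior region of negative scalar curvature. The exterior is conformal to part of a static slice of the Janis--Newman--Winicour solution \cite{JNW}.

\begin{thm}\label{thm-sharp}
Let $n\geq3$, $\beta>\frac{n-2}{n-1}$ and $\varepsilon>0$. There is an asymptotically flat manifold with non-empty boundary, and an admissible gradient field $X$ satisfying \eqref{eq-hyp}, such that $\m_X(g)<(C_\beta+\varepsilon)\cP(A)$.
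\end{thm}

\begin{proof}
On $\R^n\setminus\{0\}$ let $x=\alpha r^{2-n}$, where $\alpha=x_0\rho_0$. Consider $g=U(x)^{4/(n-2)}g_{\R^n}$ and $X=-\frac2\beta\nabla\ln u(x)$, where $U,u>0$ and $U(0)=u(0)=1$. Then
\[
R(g)+2\dv(X)-\beta|X|^2=R(g)-\lambda^2c_n\frac{\Delta_gu}u .
\]
Since $x$ is harmonic for the flat metric, this vanishes exactly when
\begin{equation}\label{eq-ode}
\lambda^2(U^2u')'+UU''u=0 .
\end{equation}
The mass is
\begin{equation}\label{eq-exmass}
\m_X(g)=4(n-1)\omega\alpha\big(U'(0)+\lambda^2u'(0)\big).
\end{equation}

For $x\leq x_0$ take
\[
U^2=(1+x)^{1+1/\sigma}(1-x)^{1-1/\sigma},\qquad u=\Big(\frac{1-x}{1+x}\Big)^{\frac1{2\sigma}}.
\]
For $x\geq x_0$ take $U^2=x/\alpha$, and let $u$ be the multiple of $x^{-1/(2\lambda)}$ that makes $u$ continuous. The identities for $x_0$ show that $U$ and $u$ are $C^{1,1}$. Equation \eqref{eq-ode} is checked directly on both intervals, using $U''/U=\lambda^2/(\sigma^2(1-x^2)^2)$ on the first. By \eqref{eq-exmass} and \eqref{eq-Crho},
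\[
\m_X(g)=4(n-1)\omega\alpha\sigma=(n-1)\omega\,C_\beta .
\]
The region $x\geq x_0$ is a round cylinder whose cross-sections have area $\omega$. For $x<x_0$ the centred spheres are larger, because
\[
x\,(\ln U^2)'=\frac{2x(1-\sigma x)}{\sigma(1-x^2)}<1 .
\]
So radial projection onto a cross-section does not increase area, and every hypersurface enclosing the cylindrical end has area at least $\omega$.

Now cut the cylinder at $x=L$, so that $A=\omega$ and $H=0$ on the boundary. Replace $u$ by the solution of \eqref{eq-ode} with $u'(L)=0$, so that $X\cdot\nu=0$ there. On the cylinder this solution is a multiple of $\cosh\big(\frac1{2\lambda}\ln(L/x)\big)$. As $L\to\infty$, its logarithmic derivative at $x_0$ converges to that of the original $u$. Equation \eqref{eq-ode} is regular on the compact interval $[0,x_0]$. So for large $L$ the new solution is positive, and after normalising $u(0)=1$ it converges to the original one in $C^1([0,x_0])$.

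Finally, fix a large $L$, mollify $U$ near $x_0$, and solve \eqref{eq-ode} again with the same boundary condition. This changes $U$ slightly in $C^1$ and $U''$ slightly in $L^1$. Hence it changes $A$ and \eqref{eq-exmass} arbitrarily little. The resulting data are smooth and satisfy \eqref{eq-hyp} with equality. They decay as required because $U$ and $u$ are smooth up to $x=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} J. Baldauf and T. Ozuch, \emph{Spinors and mass on weighted manifolds}, Comm. Math. Phys. \textbf{394} (2022), 1153--1172.

\bibitem{BiZhu} Y. Bi and J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

\bibitem{BrayThesis} H. L. Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

\bibitem{Bray} H. L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

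\bibitem{BrayLee} H. L. Bray and D. A. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81--106.

\bibitem{BrayMorgan} H. L. Bray and F. Morgan, \emph{An isoperimetric comparison theorem for Schwarzschild space and other manifolds}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1467--1472.

\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{Daners} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{HM} S. Hirsch and P. Miao, \emph{A positive mass theorem for manifolds with boundary}, Pacific J. Math. \textbf{306} (2020), 185--201.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

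\bibitem{JNW} A. I. Janis, E. T. Newman and J. Winicour, \emph{Reality of the Schwarzschild singularity}, Phys. Rev. Lett. \textbf{20} (1968), 878--880.

\bibitem{JL} J. L. Jauregui and D. A. Lee, \emph{Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass}, J. Reine Angew. Math. \textbf{756} (2019), 227--257.

\bibitem{KWY2} M. Khuri, G. Weinstein and S. Yamada, \emph{Extensions of the charged Riemannian Penrose inequality}, arXiv:1410.5027.

\bibitem{KWY} M. Khuri, G. Weinstein and S. Yamada, \emph{Proof of the Riemannian Penrose inequality with charge for multiple black holes}, J. Differential Geom. \textbf{106} (2017), 451--498.

\bibitem{Lee} D. A. Lee, \emph{Geometric relativity}, Graduate Studies in Mathematics 201, American Mathematical Society, 2019.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

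\bibitem{MO} C. Mantegazza and F. Oronzio, \emph{$X$-ADM mass and $X$-positive mass theorem}, arXiv:2602.11372.

\bibitem{McCcharge} S. McCormick, \emph{On the charged Riemannian Penrose inequality with charged matter}, arXiv:1907.07967.

\bibitem{McCweighted} S. McCormick, \emph{Mass, staticity, and a Riemannian Penrose inequality for weighted manifolds}, arXiv:2601.19875.

\bibitem{McC} S. McCormick, \emph{A conformal reduction for the X-ADM mass}, arXiv:2607.03629.

\bibitem{OAI1} OpenAI, \emph{The spacetime Penrose inequality with charge and original-data rigidity}, preprint, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{A charged reduction of the spacetime Penrose inequality in spatial dimensions at least four}, preprint, 2026, github.com/openai/math.

\bibitem{Oronzio} F. Oronzio, \emph{Weighted decomposition of vector fields, $X$-ADM mass, and higher-dimensional mass-charge inequalities}, arXiv:2608.22395.

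\end{thebibliography}

\end{document}
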